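\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{satz}{Theorem}[section]
\newtheorem{defi}[satz]{Definition}
\newtheorem{kor}[satz]{Corollary}
\newtheorem{lem}[satz]{Lemma}
\newtheorem{pro}[satz]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\begin{center}
{\bf\LARGE Trees and the Euler characteristic of moduli\\[1mm] spaces of stable bundles of arbitrary rank}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
Let $\M(r,c_1,c_2)$ be the moduli space of $\mu$-stable bundles on the projective plane. The purpose of this paper is to carry Weist's formula \cite{wei} for its Euler characteristic from rank three to arbitrary rank, and to determine the sign and the size of this number. We write
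\[n=c_2-\frac{r-1}{2r}c_1^2,\qquad m=3(r-1),\qquad k=\frac m2 .\]

For $r=2$ Klyachko \cite{kly1} showed that the Euler characteristic counts positive solutions of $xy+yz+zx=n$. Weist \cite{wei} and Kool \cite{kool2} treated $r=3$ by a case analysis of the torus fixed points. For $3\nmid c_1$ the result of \cite{wei} is a sum of five series with positive terms. In higher rank, \cite{kool2} reduces the problem to Euler characteristics of configuration spaces of flags. For coprime $r$ and $c_1$ the numbers can also be extracted from the formula of Manschot \cite{man1}, which builds on \cite{moz}. This requires a limit in a sum of terms with poles, from which neither sign nor size is apparent. In rank three the series is mock modular \cite{man2}, and Bringmann and Nazaroglu \cite{bn} express its coefficients by infinite sums of class numbers.

For coprime $r$ and $c_1$ we prove a formula without any cancellation (Theorem \ref{main}):
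\[\sum_{c_2}\chi(\M(r,c_1,c_2))\,q^n=\sum_T\ \sum_{\substack{x_e>0\\ x_e\in\Z-r_ec_1/r}}q^{Q_T(x)}.\]
Here $T$ runs through a finite set of trees with $m$ edges $e$, the integers $r_e$ are read off from $T$, and $Q_T$ is a sum of monomials $x_ex_f$. It follows that the Euler characteristic is positive whenever the moduli space is not empty (Corollary \ref{pos}). A positivity property of this kind has been conjectured for mirror surfaces by Mizuno \cite[Conjecture D]{miz}.

Without coprimality there is no such formula in general, since $\chi(\M(3,0,3))=-1$ by \cite{wei}, and we do not give an exact formula in that case. However, the trees still give the main term. For all $r\geq3$ and all $c_1$ we obtain (Theorem \ref{asy})
\[\chi(\M(r,c_1,c_2))=\frac{(2\pi)^k}{r^{5/2}\,\Gamma(k)}\,\mathfrak S\,n^{k-1}+O(n^{k-3/2+\varepsilon}),\]
with an explicit singular series $\mathfrak S\asymp1$. In the coprime case we show that the exponent $k-3/2$ is best possible. For $r=3$ and $3\nmid c_1$ this proves the exponent $3/2$ found numerically by Chattopadhyaya and Manschot \cite{cm}, who gave the bound $5/2$ and asked about higher rank.

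As in \cite{kly1} and \cite{wei}, we start from the description of torus fixed points by triples of flags. The difficulty is that $c_2$ depends on the relative positions of the flags. We show that the Euler characteristic of each locus of fixed relative positions is a number of trees, because both satisfy the same wall-crossing formula. Drawn in the plane, the trees are honeycombs in the sense of Knutson and Tao \cite{kt}, in whose work acyclic honeycombs already play a central role. Tropical curves were related to Euler characteristics of quiver moduli in \cite{rsw}, and the variation of weights is modelled on \cite{bh}.

\section{Notation and terminology}
We work over $\mathbb C$. The Euler characteristic is additive on constructible sets, can be computed fibre by fibre, and does not change on passing to the fixed points of a torus. We put $\ee(t)=\exp(2\pi\ii t)$. Implied constants may depend on $r$ and $\varepsilon$.

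\subsection{Triples of filtrations}
The elements of $\Z/3$ are called colours. Let $N$ be a set of $3r$ labels, $r$ of each colour. A subset is \emph{balanced} if it contains all colours equally often. A \emph{matching} is a permutation $\sigma$ of $N$ which raises the colour by one.

For weights $a\in\R^N$ put $a(I)=\sum_{p\in I}a_p$ and $\bar a_p=a_p-a(N)/3r$. A \emph{translation} adds $t_i$ to all weights of colour $i$, where $t_1+t_2+t_3=0$. Let $A_N\cong\R^m$ be the space of weights with $a(N)=0$ modulo translations. The $\bar a$ with $a\in\Z^N$ and $a(N)=c$ form a coset $\Lambda_c\subset A_N$ of the lattice $\Lambda_0$, to which we give covolume one. Every matching defines a quadratic form
\[Q_\sigma(a)=-\sum_{p\in N}\Bigl(\frac12a_p^2+a_pa_{\sigma p}\Bigr)\]
on $A_N$. Its values on $\Lambda_c$ lie in $\Z-\frac{r-1}{2r}c^2$.

A \emph{wall} is a hyperplane $a(I)=0$ with $I$ balanced and $\emptyset\ne I\ne N$. A \emph{tie} is a hyperplane $a_p=a_{p'}$, where $p\ne p'$ have the same colour. Walls and ties cut $A_N$ into relatively open cones, called \emph{cells}. The open cells are the \emph{chambers}, and their points are called \emph{generic}.

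\begin{defi}
A triple of type $a$ is a vector space $E$ with three descending $\R$-filtrations, where the jumps of the $i$-th filtration, counted with multiplicity, are the weights of colour $i$. Its degree is the sum of all jumps. It is stable if $\deg F/\dim F<\deg E/\dim E$ for all subspaces $0\ne F\ne E$ with the induced filtrations.
\end{defi}

Let $X(a)$ be the moduli space of stable triples of type $a$, see \cite{king}. Every subspace has degree $a(I)$ for a balanced set $I$, its label set. Thus $X(a)$ only depends on the cell of $\bar a$, and it is projective if $\bar a$ lies on no wall. A non-zero morphism between stable triples of degree zero is an isomorphism.

If there are no ties, the filtrations are complete flags. The flags $i$ and $i+1$ have a common adapted basis, and each of its vectors carries one label of either colour. This defines the matching of the triple. Let $X_\sigma(a)\subset X(a)$ be the locus with matching $\sigma$. In general, let $X(a)_n$ be the locus of triples whose refinements to complete flags have a matching with $Q_\sigma(\bar a)=n$. This value does not depend on the refinement.

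\subsection{Torus fixed points}
We use two known results. For the first see \cite{kly2}, \cite{kly1}, \cite[Section 4.4]{kool1}, and also \cite[Section 2]{wei}.

\begin{satz}\label{fix}
The torus fixed locus of $\M(r,c_1,c_2)$ is the disjoint union of the open and closed subsets $X(a)_n$. Here $a$ runs through the integral weights with $a(N)=c_1$, up to translations and colour-preserving permutations of $N$. If $a$ has no ties, each $X_\sigma(a)\subset X(a)_n$ is open and closed.
\end{satz}

\begin{satz}[\cite{es}, \cite{bea}]\label{odd}
For coprime $r$ and $c_1$, the space $\M(r,c_1,c_2)$ is open in the moduli space $\overline\M$ of $\mu$-stable torsion-free sheaves, which is smooth, projective and has no odd rational cohomology.
\end{satz}

By the Bia{\l}ynicki-Birula decomposition \cite{bb}, the components of the fixed locus of $\overline\M$ have no odd cohomology either. Hence each has positive Euler characteristic.

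\section{Trees and polyhedral cones}
\subsection{The cone and the quadratic form of a tree}
\begin{defi}
A tree of rank $r$ is a finite tree with black and white vertices and coloured edges, with the following properties. Every edge joins a black and a white vertex. Edges with a common vertex have different colours. There are $r-1$ white vertices, each with three edges. To every black vertex we attach a leg for each colour which is missing there.
\end{defi}

We consider trees up to isomorphism. A tree $T$ of rank $r$ has $m$ edges, $2r-1$ black vertices and $r$ legs of each colour, so its legs form a label set $N$. It has no non-trivial automorphism: an automorphism cannot reverse an edge, so it fixes a vertex and then everything.

The edges and legs of colours $i$ and $i+1$ form $r$ disjoint paths, the \emph{zigzags} of type $(i,i+1)$. Each runs from a leg $p$ of colour $i$ to a leg $\sigma_Tp$ of colour $i+1$. This defines a matching $\sigma_T$. With one variable for each edge, put
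\[Q_T(x)=\sum x_ex_f .\]
The sum runs over all $i$, all zigzags of type $(i,i+1)$, and all pairs of edges on such a zigzag where $e$ has colour $i+1$, $f$ has colour $i$, and $e$ precedes $f$. In particular, if $x,y,z$ are the variables at a white vertex, then $Q_T$ contains $xy+yz+zx$.

We \emph{split} $T$ at an edge $e$ of colour $i$ as follows. Remove $e$ and its two vertices, then join the two loose ends of colour $i+1$ and also those of colour $i-1$. We get two trees $T'$ and $T''$, where $T'$ contains the joint of colour $i+1$. Let $I_e$ be the set of legs of $T'$, and $r_e$ its rank. Then $0<r_e<r$. The two zigzags of type $(i+1,i-1)$ through the vertices of $e$ exchange their tails, and all others keep their ends. Thus
\begin{equation}\label{glue}
\sigma_T=(\sigma_{T'}\sqcup\sigma_{T''})\circ(p'\,p''),
\end{equation}
where $p'\in I_e$ and $p''\notin I_e$ are the first legs of these two zigzags. By induction $\sigma_T$ is a cycle.

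\begin{lem}\label{coord}
The functions $x_e(a)=a(I_e)$ define an isomorphism $A_N\cong\R^m$ which maps $\Lambda_c$ onto $\prod_e(\Z-r_ec/r)$. We have $Q_{\sigma_T}(a)=Q_T(x(a))$.
\end{lem}
\begin{proof}
Let $a(N)=0$. There is exactly one way to give weights to the edges so that the three weights at each vertex add up to zero. Namely, the weight of an edge is the total weight of the legs on its white side, or equivalently minus the total weight on its black side.

Let $P(v)$ be the triple of weights at a vertex $v$, a point in the plane $P_1+P_2+P_3=0$. Let $d_i$ be the vector with entries $0,1,-1$ in the places $i,i+1,i-1$. For an edge $e$ of colour $i$ with black vertex $b$ and white vertex $w$, the formula for the weights gives
\[P(b)-P(w)=a(I_e)\,d_i .\]
Conversely, the $x_e$ and the position of one vertex can be prescribed freely. They are integral if and only if $a$ is. Since $\bar a(I_e)=a(I_e)-r_ec/r$ when $a(N)=c$, the first assertion follows.

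Consider a zigzag of type $(i,i+1)$ with successive weights $b_0=a_p,b_1,\dots,b_{2l+1}=a_{\sigma_Tp}$. Its contribution to $Q_T$ is
\[\sum_{s=1}^l(b_{2s}-b_0)(b_{2s+1}-b_{2s-1})=\sum_{v\text{ black}}P_i(v)P_{i+1}(v)-\sum_{v\text{ white}}P_i(v)P_{i+1}(v)-a_pa_{\sigma_Tp},\]
where $v$ runs through its vertices. Sum over all zigzags and use $\sum_iP_iP_{i+1}=-\frac12\sum_iP_i^2$. The squares of the edge weights cancel, and $Q_{\sigma_T}(a)$ remains.
\end{proof}

Put $L_e=\partial Q_T/\partial x_e$. This is the change of $Q_T$ when $x_e$ grows by one, so it is an integer on $\Lambda_c$. Call $e$ \emph{outer} if $L_e=x_f+x_g$, where $f,g$ are the other edges at its white vertex. Every tree of rank $r\geq2$ has an outer edge. Indeed, take a white vertex at maximal distance from a given black vertex. Two of its neighbours carry two legs each, and the edge to the third neighbour is outer.

\subsection{Crossing a wall}
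For generic $a\in A_N$ let $\tau_\sigma(a)$ be the number of trees with legs labelled by $N$ such that $\sigma_T=\sigma$ and $x_e(a)>0$ for all $e$. This number does not change across a tie.

Let $a$ lie on the wall $a(I)=0$, on no other wall and on no tie. Put $J=N\setminus I$. Then $a|_I$ and $a|_J$ are generic. Let $a^\pm$ be close to $a$ with $\pm a^\pm(I)>0$.

\begin{lem}\label{treewall}
We have
\begin{equation}\label{W}
\tau_\sigma(a^+)-\tau_\sigma(a^-)=\sum\frac{\sgn u+\sgn v}{2}\;\tau_{\sigma'}(a|_I)\,\tau_{\sigma''}(a|_J).
\end{equation}
The sum runs over matchings $\sigma'$ of $I$ and $\sigma''$ of $J$ and labels $p'\in I$, $p''\in J$ of equal colour with $\sigma=(\sigma'\sqcup\sigma'')\circ(p'\,p'')$. Moreover, $u=a_{p'}-a_{p''}$ and $v=a_{\sigma'p'}-a_{\sigma''p''}$.
\end{lem}
\begin{proof}
Draw trees in the plane by means of the points $P(v)$, a leg of colour $i$ being a ray in the direction $-d_i$. Let $T'$ and $T''$ be trees with positive edge lengths $x_e$ for $a|_I$ and $a|_J$. After a small translation of $a|_I$, which affects neither side of (\ref{W}), all such pairs meet transversally and away from their vertices.

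The trees which are counted at $a^+$ but not at $a^-$ have one edge with $I_e=I$, and their other edges have positive length at $a$. Splitting at $e$ gives a pair $T',T''$ together with a point where an edge or leg of $T'$ of some colour $j$ crosses one of $T''$ of colour $j+1$. This is a bijection. For the inverse, cut both trees at the crossing and attach the two halves leading to black vertices to a new white vertex. Attach the other two halves to a new black vertex, and join the new vertices by an edge of the third colour. In the same way, the trees counted only at $a^-$ correspond to crossings where $T''$ has colour $j$ and $T'$ has colour $j+1$.

By (\ref{glue}) it remains to count with these signs the crossings of two zigzags $Z'$, $Z''$ of type $(j,j+1)$ starting at $p'$, $p''$. In the coordinates $(P_j,P_{j+1})$ a zigzag is a staircase from $(a_p,-\infty)$ to $(+\infty,a_{\sigma p})$, going north along colour $j$ and east along colour $j+1$. At a positive crossing $Z'$ passes from the right of $Z''$ to its left, and at a negative crossing it passes back. It starts on the right if and only if $u>0$, and it ends on the left if and only if $v>0$. So the signed count is $(\sgn u+\sgn v)/2$.
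\end{proof}

\subsection{Volumes}
We first record some estimates for the region $xy+yz+zx\leq n$ in $\R_{>0}^3$. As $y,z\leq n/x$, the part where some coordinate exceeds $X$ has volume $O(n^2/X)$. Hence the total volume is $O(n^{3/2})$. For $\delta\leq 1$, the part where the smallest coordinate is below $\delta\sqrt n$ has volume $O(n^{3/2}\delta\log(2/\delta))$. Applying this at each white vertex, we get
\begin{equation}\label{cusp}
\operatorname{vol}\{x>0:\ Q_T(x)\leq n,\ \max x_e\geq X\}\ll n^{k+1/2}/X .
\end{equation}
We also see that
\[V_T=\int_{x>0}\exp(-2\pi Q_T(x))\,dx\]
converges, and still does after inserting a factor $x_e^{\pm1/2}$.

\begin{pro}\label{vol}
The sum of $V_T$ over all trees of rank $r$ is $r^{-5/2}$.
\end{pro}
\begin{proof}
Let $N=\Z/3r$, coloured modulo $3$, and let $\sigma p=p+1$. Put $\ell(a)=a_{-1}+a_0+a_1$ and
\[U_r(s)=\int_{A_N}\tau_\sigma(a)\exp(-2\pi Q_\sigma(a))\,\ee(s\ell(a))\,da,\qquad U_1=1 .\]
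Every tree has exactly $r$ labellings with $\sigma_T=\sigma$. So we have to show $U_r(0)=r^{-3/2}$. We first prove that, for $r\geq2$, $s\geq0$ and $\kappa=1-1/r$,
\begin{equation}\label{rec}
\exp(-\pi\kappa s^2)U_r(s)=\sum_{j=1}^{r-1}\frac{r-j}{r}\,U_{r-j}(0)\int_s^\infty\exp(-\pi\kappa t^2)U_j(t)\,dt .
\end{equation}

Let $\psi$ be smooth, even and compactly supported on $A_N$ with $\psi(0)=1$. Put $\psi_R(a)=\psi(a/R)$, and let $U^R$ be the integral $U_r$ with the additional factor $\psi_R$. Let $\partial$ be the derivative in the direction $\bar\delta$, where $\delta$ is the indicator function of the label $0$. Then $\partial Q_\sigma=-\ell$ and $\partial\ell=\kappa$. Integration by parts gives
\begin{equation}\label{ode}
(U^R)'(s)-2\pi\kappa sU^R(s)=-\ii\int\psi_R\,(\partial\tau_\sigma)\exp(-2\pi Q_\sigma)\,\ee(s\ell)+O(1/R).
\end{equation}

The measure $\partial\tau_\sigma$ is given by (\ref{W}), where we take $0\in I$. There is one term for each cyclic interval $J=\{p'+1,\dots,p''\}$ of length $3(r-j)$ not containing $0$, and it carries the factor $\partial a(I)=(r-j)/r$. On the wall we have unimodular coordinates $(w,u,v)$, where $w=(a|_I,a|_J)\in A_I\times A_J$. In these coordinates
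\[Q_\sigma=Q_{\sigma'}+Q_{\sigma''}+uv,\qquad \ell=\ell'-\eta .\]
Here $\ell'$ is the function $\ell$ of the cycle $\sigma'$. We have $\eta=v$ if $p'=0$, $\eta=u$ if $p''=-1$, and $\eta=0$ otherwise. The integral over $u$ and $v$ is
\[\iint\frac{\sgn u+\sgn v}2\exp(-2\pi uv)\,\ee(-s\eta)\,\psi_R(w,u,v)\,du\,dv .\]
Replacing $w$ by $0$ changes it by $O((|w|/R)^{1/2}\log R)$. This tends to zero even after integration over $w$, since the moments of order $1/2$ are finite. For $w=0$ and $\eta=0$ the integral vanishes by symmetry. For $w=0$ and $\eta=v$, integration over $u$ turns it into
\[-2\ii\int_0^\infty\sin(2\pi sv)\Bigl(\frac{\psi_R(0,0,v)}{2\pi v}+O\bigl(\min(v^{-1},R^{-1}v^{-2})\bigr)\Bigr)dv .\]
This is $O(1+s)$ uniformly in $R$, and it tends to $-\ii/2$ for $s>0$. The case $\eta=u$ is the same. Multiplying (\ref{ode}) by $\exp(-\pi\kappa s^2)$, integrating from $s$ to $\infty$ and letting $R\to\infty$, we obtain (\ref{rec}).

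Now put $W_r(s)=\sqrt r\exp(-\pi(1-1/r)s^2)U_r(s)$ and assume the proposition in smaller ranks. Then (\ref{rec}) becomes
\begin{equation}\label{rec2}
W_r(s)=\sum_{j=1}^{r-1}\frac1{r-j}\int_s^\infty\sqrt{\lambda_j}\exp(-\pi\lambda_jt^2)\,W_j(t)\,dt,\qquad\lambda_j=\frac1j-\frac1r .
\end{equation}
Let $S_j$ be the random walk whose steps have density $\exp(-\pi z^2)$. Comparing covariances shows that the points $B_j=(1/j,S_j/j)$ are distributed like points on the graph of a Brownian motion. Let $\Pi_r(s)$ be the probability that all segments $B_rB_j$ with $j<r$ have slope greater than $s$.

The slope of $B_rB_j$ has density $\sqrt{\lambda_j}\exp(-\pi\lambda_jt^2)$. Given that it equals $t$, it is the smallest slope if and only if two independent events occur. The first is that the $B_l$ with $l<j$ lie above the line $B_rB_j$, which has probability $\Pi_j(t)$. The second is that those with $j<l<r$ do. This event only depends on the Brownian bridge, so it is independent of $t$. It says that the walk stays above its chord between $j$ and $r$. Exactly one cyclic rearrangement of these steps has this property, see \cite{spi}, so its probability is $1/(r-j)$.

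Thus $\Pi_r$ satisfies (\ref{rec2}) with $\Pi_1=1$, and $W_r=\Pi_r$ by induction. Finally, $\Pi_r(0)$ is the probability that $S_j/j>S_r/r$ for all $j<r$. This is $1/r$ by the same cyclic argument.
\end{proof}

\subsection{Lattice points}
Let $r\geq3$. Define
\begin{equation}\label{sing}
\mathfrak S=\sum_{d\geq1}d^{2-2r}\sum_{b\in(\Z/d)^\times}\ \sum_{\substack{l\in(\Z/d)^r\\ l_1+\dots+l_r=c_1}}\ee\Bigl(\frac bd\Bigl(\sum_{i<j}l_il_j-c_2\Bigr)\Bigr).
\end{equation}
This is the singular series of $Q_T=n$ on $\Lambda_{c_1}$, for every $T$. Indeed, number the legs $1,\dots,3r$ along the cycle $\sigma_T$. For integral $a$ with $a(N)=c_1$ put $l_j=a_{3j-2}+a_{3j-1}+a_{3j}$, $u_j=a_{3j-2}-a_{3j+1}$ and $v_j=a_{3j}-a_{3r}$. Those with $j<r$ are integral coordinates on $\Lambda_{c_1}$, and
\[Q_{\sigma_T}(\bar a)-n=\sum_{i<j}l_il_j+\sum_{j<r}u_jv_j-c_2 .\]
In particular, the bilinear form of $Q_T$ has determinant $\pm r$. So its Gauss sums modulo $d$, with arbitrary linear terms, are $O(d^{m/2})$.

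The $d$-th term of (\ref{sing}) is therefore $O(d^{1-k})$. It is also real, multiplicative, and at most $\varphi(d)d^{-2}$ in absolute value. Hence the Euler factor at $p$ is $1+O(p^{-2})$ and at least $1-1/p$. This shows $\mathfrak S\asymp1$.

\begin{pro}\label{count}
Let $N_T(n)$ be the number of $x\in\Lambda_{c_1}$ with $x>0$ and $Q_T(x)=n$. For $r\geq3$ we have
\[N_T(n)=\frac{(2\pi)^kV_T}{\Gamma(k)}\,\mathfrak S\,n^{k-1}+O(n^{k-3/2+\varepsilon}).\]
\end{pro}
\begin{proof}
We use smooth weights and Poisson summation as in \cite{hb}. The linearity of $Q_T$ in each variable replaces the circle method.

Take a partition of unity $w_X(x)=\prod_ew(x_e/X_e)$ on $\R^m_{>0}$, where the $X_e$ are powers of two and $w$ is smooth with support in $[1/2,2]$. We only consider $X$ for which the support meets the quadric. Then $X_eX_f\ll n$ for all monomials $x_ex_f$ of $Q_T$, and $X_eX_f\asymp n$ for at least one. Fix the edge $e$ with the larger entry in such a monomial, and let $X_g$ be the largest of all entries. At a white vertex the product of the three entries is $O(n^{3/2})$, and at that of $g$ it is $O(n^2/X_g)$. So the product $|X|$ of all entries satisfies
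\begin{equation}\label{box}
|X|\ll n^{k+1/2}/X_g .
\end{equation}

Write $x=(x_e,x')$ and $Q_T=x_eL(x')+Q'(x')$. On the support we have $L\asymp n/X_e$, hence $L\leq C\sqrt n$. Put
\[W_X(x')=\frac1L\,w_X\Bigl(\frac{n-Q'}L,\,x'\Bigr).\]
Repeated application of the operators $X_f\,\partial/\partial x_f$ to $W_X$ gives functions of size $O(X_e/n)$. Therefore
\[\widehat W_X(\xi)\ll\frac{|X|}n\prod_{f\ne e}(1+X_f|\xi_f|)^{-2}.\]
The sum of all $\widehat W_X(0)$ is the derivative of $\operatorname{vol}\{x>0:Q_T\leq n\}$, which is $(2\pi)^kV_Tn^{k-1}/\Gamma(k)$.

If some entry of $X$ is less than $1/2r$, the support contains no lattice point. The sum of $xyz$ over powers of two with $x\geq y\geq z$ and $xy\ll n$ is $O(n^{3/2})$, and the part with $z\leq1$ is $O(n\log n)$. So these $X$ contribute $O(n^{k-3/2}\log n)$ to $\sum\widehat W_X(0)$. There remain $O(\log^mn)$ values of $X$. It suffices to show for each of them that the count with weight $w_X$ is $\mathfrak S\widehat W_X(0)+O(n^{k-3/2+\varepsilon})$.

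A lattice point $x'$ extends to a solution if and only if $L$ divides the integer $Q_T-n$, evaluated at any $x_e$ in its coset. So the weighted count equals
\begin{equation}\label{char}
\sum_{d\leq C\sqrt n}\ \sum_{b\in(\Z/d)^\times}\ \sum_{x':\,d\mid L}W_X(x')\,\ee\Bigl(\frac{b(Q_T-n)}d\Bigr).
\end{equation}
Suppose that a term with $d>n^{1+\varepsilon}/X_g$ occurs. Since $d\ll n/X_e$, we get $X_g\gg n^\varepsilon X_e\gg n^{1/2+\varepsilon}$. For large $n$ it follows that $g\ne e$ and that $L$ does not involve $x_g$. Moreover $0<L_g<d$, so $bL_g/d$ has distance at least $1/d\gg n^{-1/2}$ from $\Z$. By Poisson summation the sum over $x_g$ is $O(n^{-A})$ for every $A$. We may thus restrict (\ref{char}) to $d\leq D=\min(C\sqrt n,n^{1+\varepsilon}/X_g)$.

The condition $d\mid L$ can be replaced by an average over $x_e$ modulo $d$. By Poisson summation the inner sum then becomes $\sum_hG(b,d,h)\widehat W_X(h/d)$, where $h\in\Z^{m-1}$ and $G$ is $d^{-m}$ times a Gauss sum in $m$ variables. Thus $G\ll d^{-k}$.

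The terms with $h=0$ give $\widehat W_X(0)(\mathfrak S+O(1/D))$. As $D\gg n/X_g$, the error is $O(n^{k-3/2})$ by (\ref{box}). For $d\leq D$, any two of the numbers $X_f+d$ at a white vertex have product $O(n^{1+\varepsilon})$. Hence
\[\sum_{h\ne0}|\widehat W_X(h/d)|\ll\frac dn\sum_f\prod_{f'\ne f}(X_{f'}+d)\ll d\,n^{k-3/2+k\varepsilon}.\]
Summation over $b$ and $d$ gives the factor $\sum_{d\leq D}d^{2-k}\ll\log n$. As $\varepsilon$ is arbitrary, the claim follows.
\end{proof}

\section{Euler characteristic of the moduli spaces}
\subsection{The case of generic weights}
Put $\chi_\sigma(a)=\chi(X_\sigma(a))$ for generic $a\in A_N$.

\begin{lem}\label{tie}
The number $\chi_\sigma$ does not change across a tie.
\end{lem}
\begin{proof}
Let $a$ lie on the tie $a_p=a_{p'}$ and on no other tie or wall. Let $a^\pm$ be nearby points on the two sides. Both $X(a^+)$ and $X(a^-)$ parametrize a point of $X(a)$ together with a line $\ell$ in its two-dimensional graded piece $V$. This identification conjugates the matching by $(p\,p')$.

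The two other flags induce lines $\ell_1,\ell_2\subset V$. On the fibre $\mathbb P(V)$ the matching only depends on whether $\ell=\ell_1$ and whether $\ell=\ell_2$. Changing one answer exchanges the partners of $p$ and $p'$ in the corresponding flag. So changing both conjugates the matching by $(p\,p')$. The loci with answers (yes, no), (no, yes), (yes, yes), (no, no) have Euler characteristics $1,1,0,0$ if $\ell_1\ne\ell_2$, and $0,0,1,1$ otherwise. Both lists are invariant under changing both answers.
\end{proof}

\begin{lem}\label{geowall}
Formula (\ref{W}) holds with $\chi$ in place of $\tau$.
\end{lem}
\begin{proof}
The space $X(a)$ is contained in both $X(a^\pm)$. A triple $E\in X(a^+)\setminus X(a)$ has a subspace $E''$ with label set $J$. As $a$ lies on no other wall, $E''$ and $E'=E/E''$ are stable of types $a|_J$ and $a|_I$. There is no non-zero morphism in either direction between stable triples of these two types, so $E''$ is unique. Conversely, an extension of $E'$ by $E''$ is stable for $a^+$ unless it has a subspace with label set $I$, that is, unless it splits. So the fibre of
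\[X(a^+)\setminus X(a)\longrightarrow X(a|_I)\times X(a|_J)\]
over $(E',E'')$ is $\mathbb P(\operatorname{Ext}(E',E''))$. Let $\sigma',\sigma''$ be the matchings of $E',E''$.

Put $H=\operatorname{Hom}_{\mathbb C}(E',E'')$, and let $H_i$ consist of the maps preserving the $i$-th filtration. An extension is obtained by moving the $i$-th filtration of $E'\oplus E''$ by some $h_i\in H$. Thus $\operatorname{Ext}(E',E'')$ is the cokernel of $H\to\bigoplus_iH/H_i$. The relative position of the flags $i$ and $i+1$ only depends on the class of $h_i-h_{i+1}$ in
\[C_i=H/(H_i+H_{i+1}).\]

Since there are no ties, the annihilator of $H_i$ in $\operatorname{Hom}_{\mathbb C}(E'',E')$ consists of the maps preserving the $i$-th filtration. The absence of morphisms therefore gives $\bigcap H_i=0$ and $\sum H_i=H$. By the latter, any element of $C=\bigoplus C_i$ has representatives $y_i\in H$ with sum zero, and these have the form $h_i-h_{i+1}$. So $\operatorname{Ext}(E',E'')\to C$ is onto. Its kernel $K$ has dimension
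\[\sum_i\dim H_i-\dim H-\sum_i\dim(H_i\cap H_{i+1}).\]
This number does not change if the $H_i$ are replaced by their annihilators, that is, if $E'$ and $E''$ are exchanged.

Choose bases of $E'$ and $E''$ adapted to the flags $i$ and $i+1$, indexed by labels $p'$ and $p''$ of colour $i$. Then $C_i$ has a basis consisting of the matrix units $p'\to p''$ with $u>0$ and $v>0$. Rescaling the basis vectors acts on $C_i$ without changing the relative position. We do this independently for the three colours, choose a splitting $\operatorname{Ext}(E',E'')=K\oplus C$, and act trivially on $K$. This gives a torus action on the fibre which preserves the matching.

The characters occurring in $C$ are distinct and non-trivial. So the fixed locus consists of $\mathbb P(K)$ and the matrix units. On $\mathbb P(K)$ the matching is $\sigma'\sqcup\sigma''$. At a matrix unit, the two flags induce different lines in the plane spanned by the two basis vectors involved, instead of equal ones. There the matching is $(\sigma'\sqcup\sigma'')\circ(p'\,p'')$.

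For $a^-$ the same holds with $u<0$ and $v<0$. In the difference the contributions of $\mathbb P(K)$ cancel, and (\ref{W}) remains.
\end{proof}

\begin{satz}\label{generic}
For all generic $a$ and all matchings $\sigma$ we have $\chi(X_\sigma(a))=\tau_\sigma(a)$.
\end{satz}
\begin{proof}
For $r=1$ both sides are one. Let $r\geq2$. By induction and Lemmas \ref{treewall}, \ref{tie} and \ref{geowall}, the difference of the two sides is the same in all chambers. Fix a label $p$ with indicator function $\delta$, and take $a$ close to $\bar\delta$. Then a proper balanced set satisfies $a(I)>0$ if and only if $p\in I$.

The line of the flag with label $p$ has positive degree, so $X(a)$ is empty. In a tree, choose a white vertex, and let $p$ lie beyond its edge of colour $i-1$. Its edge $e$ of colour $i$ then has $p\notin I_e$, so $x_e(a)<0$. Thus both sides vanish.
\end{proof}

\begin{lem}\label{below}
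Let $X_\sigma$ be non-empty on a chamber $\mathcal C$. Then there is a labelled tree $T$ with $x>0$ on $\mathcal C$ such that $Q_\sigma-Q_{\sigma_T}$ is a possibly empty sum of products of two linear forms which are positive on $\mathcal C$.
\end{lem}
\begin{proof}
Let $\alpha^i_1,\dots,\alpha^i_{r-1}$ be the gaps between the decreasingly ordered weights of colour $i$. Let $E^i_s$ be the $s$-dimensional member of the $i$-th flag. Summation by parts shows that
\[Q_\sigma(a)+\sum_{i,s,t}\alpha^i_s\alpha^{i+1}_t\dim(E^i_s\cap E^{i+1}_t)\]
does not depend on the triple.

Among the non-empty strata on which all these dimensions are at least as large as on $X_\sigma$, choose one, $X_{\sigma'}$, where their sum is maximal. It is closed, hence projective. The open cone $\mathcal C$ contains a point of $\Lambda_1$. By Theorems \ref{fix} and \ref{odd} with $c_1=1$, the stratum is a union of components of the fixed locus of some $\overline\M$. So $\chi(X_{\sigma'})>0$, and Theorem \ref{generic} provides a tree with $\sigma_T=\sigma'$.
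\end{proof}

\subsection{The case $\gcd(r,c_1)=1$}
At first let $c_1$ be arbitrary. Let $a$ be integral with $a(N)=c_1$, and suppose that $\bar a$ lies on no wall. Let $G_a$ be the group of colour-preserving permutations fixing $a$, and let $a'$ be generic and close to $\bar a$. The fibres of $X(a')\to X(a)$ are products of flag varieties with Euler characteristic $|G_a|$. Therefore
\[|G_a|\,\chi(X(a)_n)=\sum_{Q_\sigma(\bar a)=n}\tau_\sigma(a').\]
By Lemma \ref{coord}, the right side counts the labelled trees with $x(\bar a)>0$ and $Q_T(x(\bar a))=n$. The group $G_a$ permutes them freely, and its orbits are the unlabelled trees with the weights of $a$ distributed over their legs. Summing over $a$ as in Theorem \ref{fix}, we get
\begin{equation}\label{off}
\sum_{\bar a\text{ on no wall}}\chi(X(a)_n)=\sum_T\#\{x\in\Lambda_{c_1}\text{ on no wall}:\ x>0,\ Q_T(x)=n\}.
\end{equation}
If $r$ and $c_1$ are coprime, then $\bar a(I)\notin\Z$ for every proper non-empty balanced set $I$. So $\Lambda_{c_1}$ meets no wall, and we have proved:

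\begin{satz}\label{main}
Let $r$ and $c_1$ be coprime. For an edge $e$ of a tree let $\theta_e\in(0,1)$ be the fractional part of $-r_ec_1/r$. Then
\[F_{r,c_1}(q):=\sum_{c_2}\chi(\M(r,c_1,c_2))\,q^n=\sum_{T\text{ of rank }r}\ \sum_{\nu\in\mathbb N_0^m}q^{Q_T(\theta+\nu)} .\]
\end{satz}

\begin{kor}\label{pos}
Let $r\geq2$ and $c_1$ be coprime. The following are equivalent:
\begin{enumerate}
\item $\M(r,c_1,c_2)$ is not empty.
\item $n\geq\min_TQ_T(\theta)$.
\item $\chi(\M(r,c_1,c_2))>0$.
\end{enumerate}
\end{kor}
\begin{proof}
Assume 1. The projective variety $\overline\M$ has a fixed point. Its double dual is a stable bundle which is fixed by the torus, with some weights $a$ and some $n'\leq n$. Refine its flags and apply Lemma \ref{below} to a chamber adjacent to $\bar a$. We get a tree with $x(\bar a)\in\theta+\mathbb N_0^m$ and $Q_T(\theta)\leq Q_T(x(\bar a))\leq n'$. This gives 2.

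Assume 2, and let $e$ be an outer edge of a tree with $Q_T(\theta)\leq n$. The integer $L_e(\theta)=\theta_f+\theta_g$ lies in $(0,2)$, so it is one. Increasing $x_e$ by $n-Q_T(\theta)$ yields a solution of $Q_T=n$. This gives 3, which clearly implies 1.
\end{proof}

In rank two there is one tree, and we recover Klyachko's equation. In rank three there are three trees, which differ by a rotation of the colours. They have
\[Q(x)=x_1x_2+x_2x_3+x_3x_1+x_3x_4+x_4x_5+x_5x_6+x_6x_4,\]
and $\theta=\frac13(1,1,2,1,2,2)$ for $c_1=1$. So the five series of \cite{wei} merge into one:
\[F_{3,1}(q)=3\sum_{\nu\in\mathbb N_0^6}q^{Q(\theta+\nu)}=q^{5/3}(3+15q+36q^2+69q^3+\dots).\]
These coefficients agree with those listed in \cite{wei}. In rank four there are thirteen trees, and
\[F_{4,1}(q)=q^{21/8}(13+90q+315q^2+\dots).\]

\subsection{The case of arbitrary first Chern class}
Let $r\geq3$. We have to bound the number of solutions on the walls.

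\begin{lem}\label{thin}
Let $X_\sigma$ be non-empty on a chamber $\mathcal C$, and let $\mathcal F$ be a cell in its boundary. Suppose that $Q_\sigma=n$ has finitely many solutions in $\mathcal F\cap\Lambda_{c_1}$ for every $n$. Then their number is $O(n^{k-3/2+\varepsilon})$.
\end{lem}
\begin{proof}
Triangulate $\overline{\mathcal C}$ into rational simplicial cones. It suffices to treat one open face of such a cone which lies in $\mathcal F$ and contains a solution for some $n>0$. Let $y_1,\dots,y_m\geq0$ be the coordinates of the cone, scaled to be integral on $\Lambda_{c_1}$. Let the face be given by $y_1,\dots,y_d>0$ and $y_j=0$ for $j>d$, where $d<m$.

Take $T$ as in Lemma \ref{below}. Then $Q_\sigma$ has non-negative coefficients in $y$, and $Q_T\leq Q_\sigma$ on the cone. By the finiteness assumption, each of $y_1,\dots,y_d$ occurs in the restriction of $Q_\sigma$ to the face. Hence all solutions have $y_j\ll n$. Let $C$ be a large constant.

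First consider solutions with all $y_j\leq 2C\sqrt n$. The form $Q_\sigma$ is negative definite on the $(r-1)$-dimensional space of weights supported on one colour. So its restriction to $y_m=0$ takes both signs and has rank at least two. After diagonalizing over $\mathbb Q$, the equation reads
\[\lambda_1z_1^2+\lambda_2z_2^2=n-Q'(z_3,\dots,z_{m-1}),\qquad\lambda_1\lambda_2\ne0,\]
in integers $z_j\ll\sqrt n$. If the right side is not zero, there are $O(n^\varepsilon)$ pairs $(z_1,z_2)$, by the divisor bound for binary forms. It is zero for $O(n^{(m-4)/2})$ choices of $z_3,\dots,z_{m-1}$, and each of these gives $O(\sqrt n)$ pairs. The total is $O(n^{k-3/2+\varepsilon})$.

The other solutions lie in $O(\log^mn)$ boxes $Y_j\leq y_j<2Y_j$ whose largest side, say $X=Y_1$, exceeds $C\sqrt n$. Consider such a box containing a solution. The monomial $y_1^2$ cannot occur, so $Q_\sigma=y_1L+Q'$ on the face, with $L$ and $Q'$ independent of $y_1$. We may assume that $L$ involves $y_2$. At a solution we have $0<L\leq n/X$.

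Fix $y_3,\dots,y_d$ and use $L$ as a variable instead of $y_2$. Then $Q'=\beta L^2+\gamma L+\delta$ with $\beta\geq0$. The zero of $L$ lies at $y_2=O(n/X)$, so $\gamma\geq-O(n/X)$. The equation becomes
\[L\,(y_1+\beta L+\gamma)=n-\delta .\]
Both factors have bounded denominators, and they are positive if $C$ is large. By the divisor bound, the box contains $O(n^\varepsilon Y_3\cdots Y_d)$ solutions.

Finally, consider the real box with $y_1\in[X,2X]$, with $y_j\in[0,Y_j]$ for $3\leq j\leq d$, and with $y_j\in[0,n/X]$ for $j=2$ and for $j>d$. On it we have $Q_T\leq Q_\sigma\ll n$ and $\max x_e\gg X$. Since $d<m$ and $n/X\gg1$, estimate (\ref{cusp}) gives
\[X\,Y_3\cdots Y_d\,(n/X)^2\ll n^{k+1/2}/X .\]
Thus $Y_3\cdots Y_d\ll n^{k-3/2}$.
\end{proof}

\begin{satz}\label{asy}
Let $r\geq3$ and let $c_1$ be arbitrary. With $\mathfrak S$ as in (\ref{sing}), we have for $n\to\infty$
\[\chi(\M(r,c_1,c_2))=\frac{(2\pi)^k}{r^{5/2}\,\Gamma(k)}\,\mathfrak S\,n^{k-1}+O(n^{k-3/2+\varepsilon}).\]
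In particular, for large $c_2$ the Euler characteristic is positive and of order $c_2^{(3r-5)/2}$.
\end{satz}
\begin{proof}
By Propositions \ref{vol} and \ref{count}, the right side equals $\sum_TN_T(n)$. In view of (\ref{off}), it remains to bound the contribution of each cell $\mathcal F$ contained in a wall, both to the Euler characteristic and to $N_T(n)$. Choose a chamber $\mathcal C$ adjacent to $\mathcal F$.

For $\bar a\in\mathcal F$ the set $X(a)_n$ is a union of strata of a fixed variety, so $\chi(X(a)_n)$ is bounded. If it is not empty, then $Q_\sigma(\bar a)=n$ for the matching $\sigma$ of a refinement of a triple which is stable on $\mathcal F$. This refinement is stable on $\mathcal C$. Moreover, every solution of $Q_\sigma=n$ in $\mathcal F\cap\Lambda_{c_1}$ gives a non-empty piece in Theorem \ref{fix}, so there are finitely many for each $n$. Hence Lemma \ref{thin} applies.

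If $x>0$ on $\mathcal F$ for a tree $T$, the same holds on $\mathcal C$. Then $X_{\sigma_T}$ is not empty by Theorem \ref{generic}. Since $N_T(n)$ is finite, Lemma \ref{thin} applies again.
\end{proof}

\begin{pro}\label{sharp}
Let $r\geq3$ and $c_1$ be coprime, and let $R(n)$ be the error term in Theorem \ref{asy}. There is $\gamma>0$ with $\sum_{n>0}R(n)\exp(-tn)\sim-\gamma\,t^{1/2-k}$ as $t\to0^+$. In particular, $R(n)$ is not $o(n^{k-3/2})$.
\end{pro}
\begin{proof}
Sum the main term against $\exp(-tn)$. The term $d=1$ of (\ref{sing}) gives $\sum_T\int_{x>0}\exp(-tQ_T)+O(t^{1-k})$. By partial summation, each $d\geq2$ gives $O(t^{1-k}d^{1-k}\log d)$, which is summable over $d$.

Passing to dual bundles replaces $\theta$ by $1-\theta$ and preserves $F_{r,c_1}$. Let $\Delta$ denote the mean of the sums over $\theta+\mathbb N_0^m$ and $1-\theta+\mathbb N_0^m$, minus the integral over $\R^m_{>0}$. It suffices to show that $t^{k-1/2}\Delta(\exp(-tQ_T))$ has a negative limit for each $T$.

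Put $Y=t^{-1/100}$ and $\rho(x)=\rho_0(x/Y)$, where $\rho_0$ is smooth, one on $[0,1]$ and zero on $[2,\infty)$. Write $\exp(-tQ_T)$ as the sum of the functions
\[\phi_S=\exp(-tQ_T)\prod_{e\in S}\rho(x_e)\prod_{e\notin S}(1-\rho(x_e))\]
over all sets $S$ of edges. In a variable outside $S$, the $A$-th derivative of $\phi_S$ is $O(Y^{-A}\exp(-tQ_T/2))$. By Poisson summation, sums over these variables may be replaced by integrals, with an error smaller than any power of $t$. This disposes of $S=\emptyset$.

If $S$ meets two white vertices or has three elements, then both the sums and the integral are $O(Y^3t^{1-k})$. This follows from the estimates preceding (\ref{cusp}), since by monotonicity the sums of the majorants are bounded by multiples of their integrals.

In the remaining cases $S=\{e\}$ or $S=\{f,g\}$, where $e,f,g$ are the edges at a white vertex. Write $y=x_f$, $z=x_g$ and $L_e=y+z+\ell$. Here $\ell$ is a sum of variables at other white vertices.

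Let $S=\{e\}$ and $\lambda=tL_e$. Up to a negligible error, $\Delta$ applied in the variable $x_e$ gives the factor
\[\frac{\cosh((\frac12-\theta_e)\lambda)}{2\sinh(\lambda/2)}-\frac1\lambda\ll\min(1,\lambda)\leq ty+tz+(t\ell)^{1/2}.\]
Over $y,z\geq Y$, the integral of $ty\exp(-tyz)$ is at most $1/tY$, and that of $\exp(-tyz)$ is $O(t^{-1}\log(1/t))$. Hence $t^{k-1/2}\Delta(\phi_S)\ll Y^{-1}+t^{1/4}\log(1/t)$, which tends to zero.

Let $S=\{f,g\}$. Integration over $x_e$ gives the factor $1/tL_e+O(Y)$. If $e$ is not outer, we use $L_e\geq(y+z)^{1/2}\ell^{1/2}$ and the finite moments of order $-1/2$ to get $\Delta(\phi_S)\ll Y^2t^{3/4-k}$. If $e$ is outer, we may put $y=z=0$ in the remaining exponential with the same error, by the finite moments of order $1/2$. Then
\[t^{k-1/2}\Delta(\phi_S)=\gamma_e\,\Delta\Bigl(\frac{\rho(y)\rho(z)}{y+z}\Bigr)+o(1)\]
with a constant $\gamma_e>0$, where $\Delta$ on the right acts on $y$ and $z$.

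At lattice points $y+z=L_e$ is a positive integer $j$. The sum of $\rho(y)\rho(j-y)$ over $y$ equals its integral over $[0,j]$ unless $Y<j<4Y$. In that range they differ by $O(1/Y)$, by the Euler--Maclaurin formula and the equality of the values at $0$ and $j$. With $G(s)=\int_0^1\rho_0(su)\rho_0(s-su)\,du$ we obtain
\[\Delta\Bigl(\frac{\rho(y)\rho(z)}{y+z}\Bigr)=\sum_{j\geq1}G(j/Y)-Y\int_0^\infty G(s)\,ds+O(1/Y)\longrightarrow-\frac{G(0)}2=-\frac12 .\]
Since $T$ has an outer edge, the limit is negative.
\end{proof}

In rank three the main term is a divisor sum.

\begin{kor}
Let $3\nmid c_1$ and $h=3c_2-c_1^2>0$. Then
\[\chi(\M(3,c_1,c_2))=\sum_{d\mid h}\Bigl(\frac{h/d}3\Bigr)d^2+O(h^{3/2+\varepsilon}),\]
and the error term is not $o(h^{3/2})$.
\end{kor}
\begin{proof}
If $3\mid d$, the sum over $l$ in (\ref{sing}) vanishes, as the shift by $\frac d3(1,1,-2)$ shows. If $3\nmid d$, completing the square leads to the Gauss sum of $x^2+xy+y^2$, which is $(\frac d3)d$. So the $d$-th term is $(\frac d3)d^{-3}$ times the Ramanujan sum $\sum_b\ee(bh/d)$. It follows that
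\[\mathfrak S=\frac1L\sum_{d\mid h}\Bigl(\frac d3\Bigr)d^{-2},\qquad L=\sum_{d\geq1}\Bigl(\frac d3\Bigr)d^{-3}=\frac{4\pi^3}{81\sqrt3}.\]
Now apply Theorem \ref{asy} and Proposition \ref{sharp} with $k=3$ and $n=h/3$.
\end{proof}

\end{document}
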